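\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\dist}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Sharp $\sigma_k$ volume comparison]
{Sharp $\sigma_k$ volume comparison below the middle dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp volume comparison theorem for the $\sigma_k$ curvature in the range $2\le k<n/2$. Let $\mathbb S^m\times\R^q$ be the $k$-admissible round cylinder of dimension $n$ with the largest Euclidean factor. Suppose that a complete $k$-admissible $n$-manifold has nonnegative Ricci curvature, and that its $\sigma_k$ curvature is at least that of this cylinder. Then its balls of radius $r$ have volume at most $C(n)r^q$, and its lower asymptotic volume ratio in dimension $q$ is at most $\Vol(\mathbb S^m)$. The exponent and the constant are both optimal. The proof extends Kwong's Ricci determinant volume bound to the cross-sections of singular limit spaces.
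\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^n,g)$ is a complete connected Riemannian manifold with $n\ge3$. Denote by
\[
 A_g=\frac1{n-2}\left(\Ric_g-\frac{R_g}{2(n-1)}g\right)
\]
the Schouten tensor, and by $\sigma_k(g)$ the $k$th elementary symmetric function of its eigenvalues. The metric is \emph{$k$-admissible} when these eigenvalues lie in $\Gamma_k^+=\{\sigma_1>0,\dots,\sigma_k>0\}$ at each point. We write $\omega_m$ for the volume of the unit sphere $\mathbb S^m$, and $b_q$ for that of the unit ball in $\R^q$.

The approach of Gursky and Viaclovsky \cite{GV04} to the $\sigma_k$-Yamabe problem asks how much volume a $k$-admissible metric can have when $\sigma_k$ is bounded below. For $k>n/2$, Lai \cite{Lai} showed that the round sphere is extremal. The main tool there is the inequality
\begin{equation}\label{eq:Kwong}
 \Vol(M)^2\le\omega_n\int_M\det\left(\frac{\Ric_g}{n-1}\right)^{-1/2}dv_g,
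\end{equation}
proved by Kwong \cite{Kwong} for closed manifolds with $\Ric_g>0$.

For $k<n/2$ the total volume is unbounded, as $\mathbb S^{n-1}\times\R$ and its compact quotients show. The question then concerns volume growth. One must also assume $\Ric_g\ge0$, which is automatic for $k\ge n/2$ \cite{GVW03}. Indeed, the connected sum of two copies of $\mathbb S^{n-1}\times\mathbb S^1$ has a $k$-admissible metric for each $k<n/2$ \cite{GLW05}, and its universal cover grows exponentially.

For $k=1$ this is a question of Gromov \cite{Gr86}. The bound $\Vol B_r\le Cr^{n-2}$ was recently obtained by Ge \cite{Ge}, Kong--Zhu \cite{KZ}, Antonelli \cite{An} and Koirala \cite{Ko}. The last two papers also treat intermediate curvatures. Sharp coefficients are studied in \cite{WXZ,SA} for scalar curvature and in \cite{Zhu} for bi-Ricci curvature. The intermediate curvatures involve the Weyl tensor, which $\sigma_k$ does not control. Thus for $k\ge2$ these statements give only the exponent $n-2$.

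Here we find the optimal exponent and the optimal constant for every $2\le k<n/2$. Let $m=m(n,k)\ge2$ be the least integer for which the unit cylinder
\[
 (\mathbb S^m\times\R^q,g_{\mathrm{cyl}}),\qquad q=n-m,
\]
is $k$-admissible. Its Schouten eigenvalues are proportional to $2n-2-m$ and $-m$, with multiplicities $m$ and $q$. For example, $q=n-4$ if $k=2$, and $q=1$ if $k=(n-1)/2$. A set $\mathcal E\subset[1,\infty)$ has \emph{logarithmic density zero} if $\int_{\mathcal E\cap[1,R]}dr/r=o(\log R)$ as $R\to\infty$.

\begin{theorem}\label{thm:main}
Let $2\le k<n/2$, and let $(M^n,g)$ be complete and $k$-admissible, with
\[
 \Ric_g\ge0,\qquad \sigma_k(g)\ge\sigma_k(g_{\mathrm{cyl}}).
\]
Then, for all $x\in M$ and $r>0$,
\begin{equation}\label{eq:order}
 \Vol B_r(x)\le C(n)\,r^q.
\end{equation}
Moreover, for every $x\in M$ and $\eps>0$,
\begin{equation}\label{eq:sharp}
 \Vol B_r(x)\le(1+\eps)\,\omega_m b_q\,r^q
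\end{equation}
for all $r\ge1$ outside a set of logarithmic density zero. In particular,
\begin{equation}\label{eq:avr}
 \liminf_{r\to\infty}\frac{\Vol B_r(x)}{b_qr^q}\le\omega_m .
\end{equation}
If $q=1$, then \eqref{eq:sharp} holds for all large $r$.
\end{theorem}

The cylinder gives equality in \eqref{eq:avr}. No upper curvature bound, noncollapsing condition or conformal flatness is assumed. When $q\ge2$, our argument does not decide whether the exceptional radii in \eqref{eq:sharp} can be unbounded.

The same proof gives a noncompact counterpart of \eqref{eq:Kwong}.

\begin{theorem}\label{thm:ricci}
Let $2\le m<n$ and $q=n-m$. Let $(M^n,g)$ be complete, and suppose that the eigenvalues $\mu_1\ge\dots\ge\mu_n$ of $\Ric_g/(m-1)$ satisfy
\[
 \mu_n\ge0,\qquad \inf_M\mu_m>0,\qquad \mu_1\cdots\mu_m\ge1.
\]
Then all the conclusions of Theorem~\ref{thm:main} hold.
\end{theorem}

The proof has three parts. First, hyperbolicity of $\sigma_k$ bounds it by the product of the $m$ largest Ricci eigenvalues. Averaging over the geodesic flow, an idea taken from \cite{Kwong,KZ}, then yields \eqref{eq:order}.

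That argument loses the constant, because Jacobi field comparison on $M$ takes place in dimension $n$ rather than $m$. In the second part we pass to limit spaces $\R^q\times X$ and prove a determinant inequality on the possibly singular space $X$. There we do without the geodesic flow, and a convexity inequality replaces the shuffling principle of Brown--Freedman \cite{BF} used in \cite{Kwong}.

This bounds the density of every blow-down of $M$ by $\omega_m$. A blow-down is a weighted space, so Bishop's inequality in dimension $q$ is not available on it. In the third part we pass from densities to balls by means of the entropy of the heat kernel.

Applying \eqref{eq:order} to the universal cover and counting disjoint translates of a small ball, as in Milnor's classical argument, we obtain a topological consequence.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, each finitely generated subgroup of $\pi_1(M)$ has polynomial growth of degree at most $q$. This degree is attained by $\mathbb S^m\times\mathbb T^q$.
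\end{corollary}

\section{Proof of the main theorem}

We begin with the algebra. From now on, $\mu_1\ge\dots\ge\mu_n\ge0$ are the eigenvalues of $\Ric_g/(m-1)$.

\begin{lemma}\label{lem:algebra}
Under the assumptions of Theorem~\ref{thm:main} we have $k<m<n$, and there is $C_0=C_0(n)$ such that
\begin{equation}\label{eq:H}
 \prod_{j=1}^m(\mu_j+C_0\mu_{m+1})\ge1,
 \qquad
 \prod_{j=1}^m\mu_j\ge C_0^{-1}\mu_m^{-1/(m-1)}.
\end{equation}
\end{lemma}

\begin{proof}
The Schouten eigenvalues depend linearly on $\mu\in\R^n$. Let $\mathcal K$ be the preimage of $\Gamma_k^+$, and let $\Pi(\mu)=\sigma_k/\sigma_k(g_{\mathrm{cyl}})$. By G\aa rding's theory \cite{Ga59}, $\mathcal K$ is an open convex symmetric cone and $\Pi=0$ on $\partial\mathcal K$. Moreover, for $x,y\in\mathcal K$ and $v\in\R^n$, we have $\Pi(x+y)\ge\Pi(x)$, and the zeros of $t\mapsto\Pi(x+tv)$ are real.

Put $\one_j=e_1+\dots+e_j$, so that $\Pi(\one_m)=1$. Since $(1,\dots,1,-1)\in\Gamma_k^+$, we have $m<n$. Any $n-k+1$ or more entries of a vector in $\Gamma_k^+$ have positive sum. This shows that $\one_1\notin\mathcal K$, so $\one_{m-1}\notin\mathcal K$ in all cases. It also shows that $m>k$, because
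\[
 (2n-2-m)-qm=(m-2)(1-q)\le0.
\]

Let $\mathcal K_m=\mathcal K\cap(\R^m\times\{0\})$. Its points have $x_1,\dots,x_m>0$. Otherwise the segment to $\one_m$ would contain a point of $\mathcal K_m$ with, say, $x_m=0$. Averaging over permutations of the first $m-1$ coordinates would then give $\one_{m-1}\in\mathcal K$.

Take $x\in\mathcal K_m$ and $v=e_i-e_j$ with $i\ne j$ and $i,j\le m$. Write $\Pi(x+tv)=\Pi(x)\prod_l(1+t\lambda_l)$ with $\lambda_l\in\R$. The interval $\{t:x+tv\in\mathcal K\}$ lies in $(-x_i,x_j)$, and its endpoints are zeros. Hence $\max\lambda_l\ge1/x_i$ and $\min\lambda_l\le-1/x_j$. Therefore
\[
 \frac{d^2}{dt^2}\Big|_{t=0}\log\Pi(x+tv)=-\sum_l\lambda_l^2\le-\frac1{x_i^2}-\frac1{x_j^2}.
\]
Thus the symmetric function $\log(\Pi(x)/x_1\cdots x_m)$ is concave in the direction $v$. It does not decrease when two coordinates are replaced by their mean. Repeat this with the largest and smallest coordinates and pass to the limit. With $\bar x=\frac1m\sum x_j$, we get
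\begin{equation}\label{eq:algebra}
 x_1\cdots x_m\ge\Pi(x)\,\bar x^{\,m-k}\qquad(x\in\mathcal K_m).
\end{equation}
If $\Pi(x)\ge1$, then $x_1\cdots x_m\ge1$, because $\bar x^{\,m}\ge x_1\cdots x_m$.

Choose $C$ so that $C\one_m-y\in\mathcal K$ for all $y\in\{0\}\times[0,1]^q$. Then
\[
 x=(\mu_1+C\mu_{m+1},\dots,\mu_m+C\mu_{m+1},0,\dots,0)
\]
lies in $\mathcal K_m$, and $\Pi(x)\ge\Pi(\mu)\ge1$. This proves the first inequality. Since $\mu_j\le x_j\le(1+C)\mu_j$, it also gives $\mu_1^m\ge\mu_1^{m-1}\mu_m\ge c$. As $m>k$, \eqref{eq:algebra} now yields $\mu_1\cdots\mu_m\ge c'\mu_1\ge c''\mu_m^{-1/(m-1)}$.
\end{proof}

Condition \eqref{eq:H} also holds, for some $C_0$, in the setting of Theorem~\ref{thm:ricci}. \emph{For the rest of the paper we assume only that $2\le m<n$, $\Ric_g\ge0$, and \eqref{eq:H} holds.}

\begin{proposition}\label{pro:integral}
There are $\delta_n,C(n)>0$ with the following property. If $G\subset B_{2r}(p)$ is a Borel set with $\Vol(B_{2r}(p)\setminus G)\le\delta_n\Vol B_r(p)$, then
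\[
 (\Vol B_r(p))^2\le C(n)\,r^q\int_G(\mu_1\cdots\mu_m)^{-1/2}\,dv_g.
\]
\end{proposition}

\begin{proof}
Let $B=B_r(p)$. Almost every $(x,y)\in B\times B$ is joined by a unique minimizing geodesic $\gamma:[0,1]\to B_{2r}(p)$. The second variation formula gives
\[
 \int_0^1\sin^2(\pi s)\Ric(\gamma',\gamma')\,ds\le\frac{(n-1)\pi^2}2.
\]
So for some $s\in[\frac13,\frac23]$ and $C=C(n)$, at least three quarters of the pairs satisfy $\Ric(\gamma'(s),\gamma'(s))\le C$. By Bishop--Gromov comparison, the image of $dx\,dy$ under $\gamma(s)$ has density at most $3^n\Vol B$. Take $\delta_n=3^{-n}/4$. Then at least half of the pairs satisfy the Ricci bound and have $\gamma(s)\in G$.

The Jacobian of $\exp_x$ is at most one before the cut locus, and the geodesic flow preserves the Liouville measure on $TM$. Hence the image of $dx\,dy$ under $\gamma'(s)$ is dominated by the Liouville measure, and
\[
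 \tfrac12(\Vol B)^2\le\int_G\big|\{v\in T_zM:|v|\le2r,\ \Ric(v,v)\le C\}\big|\,dv_g(z).
\]
To conclude, enclose the last set in a box adapted to the eigenvectors of $\Ric$.
\end{proof}

Taking $G=B_{2r}(p)$ and using volume doubling, we obtain
\begin{equation}\label{eq:order2}
 \Vol B_r(p)\le C(n)\big(\inf_M\mu_1\cdots\mu_m\big)^{-1/2}r^q .
\end{equation}

The next lemma is our substitute for shuffling. Put $\Phi(a)=\sin\sqrt a/\sqrt a$ for $0\le a\le\pi^2$, and $\Phi(a)=0$ for $a\ge\pi^2$. Polar coordinates on $\mathbb S^m$ give
\begin{equation}\label{eq:sphere}
 \int_{\R^m}\Phi(|v|^2)^{m-1}dv=\omega_m.
\end{equation}

\begin{lemma}\label{lem:ode}
There is a bounded continuous function $F_s(a)\ge0$ on $[0,1]\times[0,\infty)$, with $\int_0^1F_s(a)\,ds=\Phi(a)^{m-1}$, that has the following property. Let $\kappa\ge0$ be bounded and measurable, and suppose that the solution of $j''+\kappa j=0$, $j(0)=0$, $j'(0)=1$ is positive on $(0,1]$. Then
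\[
 j(1)^{m-1}\le\int_0^1F_s(\kappa(s))\,ds.
\]
\end{lemma}

\begin{proof}
Positivity of $j$ means that the Dirichlet operator $-\partial_s^2-\kappa$ is positive, which is a convex condition on $\kappa$. Let $G_\kappa$ be its Green function. The first and second variations of $\log j(1)$ in the direction $\eta$ are
\[
 -\int_0^1G_\kappa(s,s)\eta(s)\,ds,
 \qquad
 -\tr\big((G_\kappa^{1/2}\eta\,G_\kappa^{1/2})^2\big)\le0.
\]
So $\log j(1)$ is concave in $\kappa$. Since $0<j(1)\le1$, there is a constant $a\in[0,\pi^2)$ with $j(1)=\Phi(a)$. The tangent inequality at this constant reads
\begin{equation}\label{eq:tangent}
 \int_0^1G_a(s,s)(\kappa(s)-a)\,ds\le0.
\end{equation}
For $0\le b<\pi^2$ set
\begin{align*}
 w_s(b)&=(m-1)\Phi(b)^{m-1}G_b(s,s)\\
 &=(m-1)s(1-s)\,\Phi(b)^{m-2}\,\Phi(bs^2)\,\Phi(b(1-s)^2),
\end{align*}
and set $w_s(b)=0$ for $b\ge\pi^2$. This is nonincreasing in $b$, so $F_s(b)=\int_b^\infty w_s$ is convex. The first variation formula gives $\int_0^1w_s\,ds=-(\Phi^{m-1})'$, and hence $\int_0^1F_s\,ds=\Phi^{m-1}$. By convexity and \eqref{eq:tangent},
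\[
 \int_0^1F_s(\kappa(s))\,ds\ge\Phi(a)^{m-1}-\int_0^1w_s(a)(\kappa(s)-a)\,ds\ge j(1)^{m-1}.\qedhere
\]
\end{proof}

We shall use the following standard facts about a pointed measured Gromov--Hausdorff limit $(Y,\dist,\nu)$ of $n$-manifolds with $\Ric\ge0$. Such a limit is an $\RCD(0,n)$ space, and we use the calculus of \cite{Gi18}. We write $g$ also for the inner product on its tangent module.

\begin{itemize}
\item[(a)] There is an integer $e$, the \emph{essential dimension}, which is the dimension of the tangent module. At $\nu$-almost every $y$, the tangent cone is $\R^e$ with a multiple of Lebesgue measure, and
\[
 \theta(y)=\lim_{s\to0}\frac{\nu(B_s(y))}{b_es^e}\in(0,\infty).
\]
On a set of full measure, $\nu=\theta\HH^e$. At almost every point, the blow-ups of finitely many Lipschitz functions subconverge, locally uniformly and strongly in $H^{1,2}_{\mathrm{loc}}$, to linear functions whose gradients have the same Gram matrix. See \cite{CC,Ch99,CN12,AHT18,AHPT21}.

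\item[(b)] If a larger concentric ball is sufficiently close to a ball of $\R^e$, then a ball $B_R$ of a manifold with $\Ric\ge0$ carries an \emph{$\eps$-splitting map}. This is a harmonic map $u:B_R\to\R^e$ with $|\nabla u|\le C(n)$ and
\[
 \fint_{B_R}\sum_{a,b}\Big(|\langle\nabla u^a,\nabla u^b\rangle-\delta_{ab}|
 +R^2|\Hess u^a|^2+R^2\Ric(\nabla u^a,\nabla u^a)\Big)\le\eps .
\]
Conversely, suppose that along a convergent sequence there are maps to $\R^q$ that are $o(1)$-splitting on every ball of fixed radius. Then the limit is a metric measure product $\R^q\times X$, the maps subconverge to the projection, and $X$ is $\RCD(0,n-q)$. In the noncollapsed case the volume measures converge to $\HH^q\otimes\HH^{n-q}$, and $X$ has essential dimension $n-q$ and $\theta=1$ almost everywhere. See \cite{CC,KW,Gi13,DG18}.

\item[(c)] Along a convergent sequence, bounded functions and vector fields on the limit have uniformly bounded strong $L^2_{\mathrm{loc}}$ approximations. Lipschitz functions have uniformly Lipschitz strong $H^{1,2}_{\mathrm{loc}}$ approximations. Uniformly bounded tensors subconverge weakly, and weak limits can be paired with strong limits. Heat flows and heat kernels converge strongly in $H^{1,2}$ at positive times, and heat kernels also converge locally uniformly. See \cite{Ho15,AH17,AHT18,AHPT21}.

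\item[(d)] The heat kernel $p_t$ satisfies two-sided Gaussian bounds and the corresponding gradient bound \cite{JLZ16}. The heat semigroup satisfies the reverse Poincar\'e inequality $2t|\nabla P_tF|^2\le P_t(F^2)$. For $e<n$, Bochner's inequality holds in the form \cite{Han18}
\[
 \boldsymbol\Gamma_2(f)\ge\Big(|\Hess f|^2+\frac{(\Delta f-\tr\Hess f)^2}{n-e}\Big)\nu.
\]
\end{itemize}

The next result is the source of the constant $\omega_m$.

\begin{proposition}\label{pro:section}
Let $x_i\in M$ satisfy $\inf_i\Vol B_1(x_i)>0$. Suppose that $(M,g,x_i)$ converges to $Z=\R^q\times X$, and that the projection to $\R^q$ is the limit of maps $u_i$ that are $o(1)$-splitting on every ball $B_R(x_i)$ of fixed radius. Then $\HH^m(X)\le\omega_m$.
\end{proposition}

\begin{proof}
By \eqref{eq:order2}, $\HH^m(X)<\infty$. A noncompact $\RCD(0,m)$ space has infinite measure, so $X$ is compact. Let $D_X$ be its diameter. We write $dx,dy,dz$ for $\HH^m$ on $X$, and $w$ for the variable in $\R^q$.

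\smallskip
\emph{Step 1: a Ricci lower bound tensor on $X$.}
For each $R$ we have
\begin{equation}\label{eq:tight}
 \lim_{L\to\infty}\limsup_{i\to\infty}\Vol\big(B_R(x_i)\cap\{\mu_1>L\}\big)=0.
\end{equation}
Indeed, a function $f=P_tF$ with $F\in L^2(Z)$ is a strong $H^{1,2}$ limit of functions $f_i=P_tF_i$, and Bochner's formula gives $\int\Ric(\nabla f_i,\nabla f_i)\le\int(\Delta f_i)^2\le C$. Finitely many such functions satisfy $\sum df\otimes df\ge cg$, for some $c>0$, outside a subset of $B_{R+1}$ of arbitrarily small measure. By strong convergence of the Gram matrices, the same holds for the $f_i$ with $c/2$, up to a further set of measure $o(1)$. Chebyshev's inequality gives \eqref{eq:tight}.

Fix $L$. Let $E_i$ be the tensor $\Ric/(m-1)$ on $(M,x_i)$ with its eigenvalues truncated at $L$. Along a subsequence, $E_i$ converges weakly to a tensor $0\le E_Z\le Lg$, and the indicator of $\{\mu_1\le L\}$ converges weakly to a function $\beta_Z$. Since $\Ric(\nabla u_i^a,\nabla u_i^a)\to0$ in $L^1_{\mathrm{loc}}$, we have $E_Z(\nabla w^a,\cdot)=0$, and $\mu_{m+1}\to0$ locally in measure.

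Fix a probability density $\chi\in C_c^\infty(\R^q)$. For vector fields $V$ on $X$, put
\[
 E(V,V)=\int E_Z(V,V)\,\chi(w)\,dw,\qquad \beta=\int\beta_Z\,\chi(w)\,dw.
\]
Let $V_1,\dots,V_m$ be bounded fields on $X$ with Gram determinant one, and let $V_{j,i}$ be strong approximations of their lifts. On $\{\mu_1\le L\}$, the tensor $E_i$ is bounded and almost annihilates the $\nabla u_i^a$, which are almost orthogonal to the $V_{j,i}$. On this set, therefore,
\[
 \det\big(E_i(V_{j,i},V_{l,i})\big)_{j,l}=\mu_1\cdots\mu_m+o(1)\ge1-o(1)
\]
locally in measure, by \eqref{eq:H}. The arithmetic--geometric mean inequality gives $\sum_jE(V_j,V_j)\ge m\beta$ in the limit. Minimizing over the frames, we obtain
\begin{equation}\label{eq:detE}
 \det E\ge\beta^m\quad\text{almost everywhere on }X.
\end{equation}
By \eqref{eq:tight}, $\beta\to1$ in $L^1(X)$ as $L\to\infty$.

\smallskip
\emph{Step 2: Jacobi comparison in dimension $m$.}
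Fix $x\in X$ and let $\rho=\dist(x,\cdot)$. By \cite{CM20}, $\HH^m$ disintegrates as $h_\alpha(r)\,dr\,d\alpha$ along disjoint unit speed segments $\gamma_\alpha:(0,r_\alpha)\to X$ issuing from $x$. Each $h_\alpha^{1/(m-1)}$ is positive and concave. Put $\kappa_\alpha=E(\nabla\rho,\nabla\rho)\circ\gamma_\alpha$. We claim that, for almost every $\alpha$,
\begin{equation}\label{eq:jacobi}
 \big(h_\alpha^{1/(m-1)}\big)''+\kappa_\alpha h_\alpha^{1/(m-1)}\le0
\end{equation}
in the sense of distributions.

Fix $\psi\in\R$ and $0<3\delta<r_0$ with $|\psi|\delta<1$. Let $Q$ be a set of indices of positive finite measure on which $r_\alpha>r_0+3\delta$ and $\log h_\alpha$ is uniformly bounded on $[r_0-3\delta,r_0+3\delta]$. Let $\zeta\in C_c^\infty(r_0-\delta,r_0+\delta)$ be a probability density, and put $a(r)=1+\psi(r-r_0)$. Let $\eta_s$ be the image of the probability measure $\chi(w)\zeta(r)\,dw\,dr\,d\alpha/|Q|$ under
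\[
 (w,r,\alpha)\longmapsto\big((1+s\psi)w,\ \gamma_\alpha(r+sa(r))\big),\qquad\alpha\in Q.
\]
For small $|s|$, this is a Wasserstein geodesic in $Z$. Indeed, the $1$-Lipschitz map $(w,\rho)$ sends it to a family of homotheties and translations of $\R^{q+1}$ and preserves the lengths of all displacements. Its velocity at $s=0$ is $\nabla\varphi$, where
\[
 \varphi=\rho+\tfrac\psi2\big((\rho-r_0)^2+|w|^2\big).
\]
Its densities $\varrho_s$ are bounded and continuous in $s$ in $L^2$. The entropy $e(s)=\int\varrho_s\log\varrho_s$ is smooth, and
\begin{equation}\label{eq:ederiv}
\begin{split}
 e'(0)&=-(q+1)\psi-\fint_Q\int\zeta a(\log h_\alpha)'\,dr\,d\alpha,\\
 e''(0)&=(q+1)\psi^2-\fint_Q\int\zeta a^2(\log h_\alpha)''\,dr\,d\alpha.
\end{split}
\end{equation}
We shall prove that
\begin{equation}\label{eq:entineq}
 e''(0)+2\psi e'(0)+n\psi^2\ge(m-1)\int E_Z(\nabla\varphi,\nabla\varphi)\,d\eta_0.
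\end{equation}

Fix a small $t>0$. Approximate $\varrho_{\pm t}$ strongly by uniformly bounded probability densities on $(M,x_i)$ with uniformly bounded supports. Let $\pi_i$ be the optimal plan between them, on geodesics parametrized by $[-t,t]$. Denote its densities and entropies by $\varrho^i_s$ and $e_i(s)$. The Jacobian inequality for optimal maps \cite{CMS01} shows that the $\varrho_s^i$ are uniformly bounded, that $\|\varrho^i_s\|_2^2$ is convex in $s$, and that
\[
 e_i''\ge\frac{(e_i')^2}n+K_i\ge-2\psi e_i'-n\psi^2+K_i,
 \qquad K_i(s)=(m-1)\int E_i(\gamma'(s),\gamma'(s))\,d\pi_i .
\]
Wasserstein geodesics between absolutely continuous measures on $Z$ are unique, so $\varrho_s^i\to\varrho_s$ weakly. Thus $e_i(\pm t)\to e(\pm t)$ and $\liminf_ie_i(0)\ge e(0)$.

Let $\mathcal G_t(s)$ be the Dirichlet Green function of $-\partial_s^2-2\psi\partial_s$ on $[-t,t]$, evaluated at $(0,s)$ and normalized to have integral one. Then $0\le\mathcal G_t\le C/t$. The integral of $(e_i''+2\psi e_i')\mathcal G_t$ is a positive multiple of a convex combination of $e_i(\pm t)$ minus $e_i(0)$. Hence
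\begin{equation}\label{eq:green}
 \int_{-t}^t(e''+2\psi e'+n\psi^2)\,\mathcal G_t\,ds\ge\limsup_i\int_{-t}^tK_i\,\mathcal G_t\,ds.
\end{equation}

Since $E_i$ converges only weakly, we need strong control of the velocities and densities. This becomes available as $t\to0$. Let $\varphi_i$ and $\hat\varrho_i$ be strong approximations of $\varphi$ and $\varrho_0$, as in (c). We have
\begin{align*}
 \fint_{-t}^t\!\int|\gamma'-\nabla\varphi_i|^2d\pi_i\,ds
 &=\frac{W_2^2(\varrho^i_{-t},\varrho^i_t)}{4t^2}
 -\frac1t\int\varphi_i(\varrho^i_t-\varrho^i_{-t})\\
 &\qquad+\fint_{-t}^t\!\int|\nabla\varphi_i|^2\varrho^i_s\,ds .
\end{align*}
Let $i\to\infty$ and then $t\to0$. The three terms tend to $1$, $-2$ and $1$ times $\int|\nabla\varphi|^2d\eta_0$, so their sum tends to zero. Also
\[
 \limsup_i\|\varrho^i_s-\hat\varrho_i\|_2^2
 \le\max_\pm\|\varrho_{\pm t}\|_2^2-2\int\varrho_s\varrho_0+\|\varrho_0\|_2^2,
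\]
which tends to zero with $t$, uniformly for $|s|\le t$. Both $E_i$ and $\nabla\varphi_i$ are bounded. In this double limit we may therefore replace $K_i$ in \eqref{eq:green} by $(m-1)\int E_i(\nabla\varphi_i,\nabla\varphi_i)\hat\varrho_i$. This proves \eqref{eq:entineq}.

Insert \eqref{eq:ederiv}, and use $E_Z(\nabla w^a,\cdot)=0$ and $n-(q+1)=m-1$. The result is
\[
 \fint_Q\int\zeta\Big(-a^2(\log h_\alpha)''-2\psi a(\log h_\alpha)'
 +(m-1)(\psi^2-a^2\kappa_\alpha)\Big)\,dr\,d\alpha\ge0.
\]
Let $Q$ be arbitrary, and let $\zeta,\psi,r_0,\delta$ range over countable dense families. Dividing by $a^2$ and optimizing in $\psi/a$, we get
\[
 -(\log h_\alpha)''\ge\frac{((\log h_\alpha)')^2}{m-1}+(m-1)\kappa_\alpha
\]
almost everywhere. The singular part of the left side is nonnegative by concavity. This proves \eqref{eq:jacobi}.

\smallskip
\emph{Step 3: a measure on pairs of points.}
We first express $\kappa_\alpha$ without reference to the base point. Partition $X$, up to a null set, into countably many Borel sets, on each of which the gradients of some Lipschitz map $\xi:X\to\R^m$ form a basis. On such a set, define a quadratic form $\hat E_z$ on $\R^m$ by $\hat E_z(d\xi(v))=E_z(v,v)$. For a geodesic $\gamma$, put
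\[
 \kappa_\gamma(s)=\min\big\{\hat E_{\gamma(s)}\big((\xi\circ\gamma)'(s)\big),\ L|\gamma'|^2\big\},
\]
using the map $\xi$ assigned to $\gamma(s)$. Put $\kappa_\gamma(s)=0$ where this is undefined. This Borel function is compatible with restriction and reversal, and it scales quadratically under affine reparametrization. The first differentiation formula gives $(\xi\circ\gamma_\alpha)'=d\xi(\nabla\rho)$ almost everywhere. Hence $\kappa_{\gamma_\alpha}=\kappa_\alpha$ almost everywhere, and there the truncation is inactive.

Almost every pair $(x,y)$ is joined by a unique geodesic $\gamma:[0,1]\to X$. Let $j_\gamma$ solve $j''+\kappa_\gamma j=0$, $j(0)=0$, $j'(0)=1$, and let $j_\alpha$ be the corresponding solution for $\kappa_\alpha$. By \eqref{eq:jacobi} and Sturm comparison, $j_\alpha>0$ on $(0,r_\alpha)$ and $h_\alpha/j_\alpha^{m-1}$ is nonincreasing. Set
\[
 J(x,y)=j_\gamma(1)^{m-1},\qquad d\lambda=\frac{dx\,dy}{J(x,y)}.
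\]
Constancy of the Wronskian shows that $J$, and hence $\lambda$, is symmetric. For fixed $x$ we have
\[
 \frac{dy}{J(x,y)}=\frac{h_\alpha(r)}{j_\alpha(r)^{m-1}}\,r^{m-1}dr\,d\alpha.
\]
By monotonicity, the map $(x,y)\mapsto(x,\gamma(s))$ sends $\lambda$ to a measure at most $s^{-m}\lambda$. By symmetry, the same is true of contraction toward the second point. Composing two such contractions, we find
\begin{equation}\label{eq:contract}
 (\gamma(s-\tau),\gamma(s))_\#\lambda\le\tau^{-m}\lambda,\qquad0<\tau<s<1.
\end{equation}

The measure on the left is supported on pairs at distance at most $\tau D_X$. There $J\to1$ uniformly as $\tau\to0$, because $0\le\kappa_\gamma\le L|\gamma'|^2$. For almost every $s$, the derivative defining $\kappa_\gamma(s)$ exists for almost every pair. For such $s$, Fatou's lemma and \eqref{eq:contract} give
\begin{align*}
 \int F_s(\kappa_\gamma(s))\,d\lambda
 &\le\liminf_{\tau\to0}\int_X\tau^{-m}\int_{B_{\tau D_X}(z)}
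 F_s\Big(\hat E_z\Big(\frac{\xi(z)-\xi(x)}\tau\Big)\Big)\,dx\,dz\\
 &=\int_X\int_{|v|\le D_X}F_s(E_z(v,v))\,dv\,dz.
\end{align*}
The equality follows from (a) and dominated convergence, since $\HH^m(B_r)\le b_mr^m$ on $X$. Now Lemma~\ref{lem:ode}, \eqref{eq:sphere} and \eqref{eq:detE} yield
\begin{align*}
 \HH^m(X)^2=\int J\,d\lambda
 &\le\int_X\int_{|v|\le D_X}\Phi(E_z(v,v))^{m-1}\,dv\,dz\\
 &\le\int_X\min\{\omega_m\beta^{-m/2},\,b_mD_X^m\}\,dz.
\end{align*}
Letting $L\to\infty$ gives $\HH^m(X)^2\le\omega_m\HH^m(X)$.
\end{proof}

By a \emph{blow-down} we mean a limit $(Y,\dist,\nu,o)$ of spaces
\[
 (M,\ r_i^{-1}\dist_g,\ r_i^{-q}\Vol_g,\ o_i),\qquad r_i\to\infty,
\]
with arbitrary base points $o_i$ and with $\nu\ne0$. By doubling, $\nu$ has full support. The class of blow-downs is closed under the rescalings $(s^{-1}\dist,s^{-q}\nu)$, under change of base point, and under limits with nonzero measure. By \eqref{eq:order2}, $\nu(B_s(y))\le Cs^q$ for all $y$ and $s$.

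\begin{proposition}\label{pro:density}
Every blow-down has essential dimension $q$, and $\theta\le\omega_m$ almost everywhere.
\end{proposition}

\begin{proof}
The bound $\nu(B_s)\le Cs^q$ and (a) give $e\ge q$. Suppose that $e>q$. For any small $\eps$, we can then find $s>0$ and balls $B_{2sr_i}(y_i)$, converging to a ball of $Y$, that carry $\eps$-splitting maps to $\R^{q+1}$. The number $\mu_m$ is the $(q+1)$st smallest eigenvalue. So the min--max principle gives $\mu_m\le C(sr_i)^{-2}$ on a set $G$ to which Proposition~\ref{pro:integral} applies. By the second inequality in \eqref{eq:H}, $\Vol B_{sr_i}(y_i)=o(r_i^q)$. This contradicts the fact that $\nu$ has full support. Hence $e=q$.

Let $y$ be a point as in (a), and let $0<\theta'<\theta(y)$. A diagonal argument gives points $y_i\in M$ and powers of two $R_i\to\infty$ such that the corresponding blow-down is $(\R^q,\theta(y)\HH^q)$. Take $\eps_i$-splitting maps $u_i:B_{10nR_i}(y_i)\to\R^q$, with $\eps_i\to0$, such that $u_i/R_i$ converges to the identity. Put $B_i=B_{2nR_i}(y_i)$. By the maximal inequality, there are sets $G_i\subset B_i$ with $\Vol(B_i\setminus G_i)=o(R_i^q)$ such that $u_i$ is $\sqrt{\eps_i}$-splitting on $B_t(x)$ for all $x\in G_i$ and $t\le R_i$.

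Call a dyadic subcube of $[0,R_i)^q$ of side $t\ge1$ \emph{light} if its preimage in $B_i$ has volume less than $\theta't^q$. The maximal light cubes are disjoint, so the union of all light cubes has a preimage of volume at most $\theta'R_i^q$. The preimage of the whole cube has volume $(\theta(y)+o(1))R_i^q$. We can therefore choose $x_i\in G_i$ such that $u_i(x_i)$ lies in $[0,R_i)^q$ and in no light cube. Let
\[
 \rho_i=\sup\big\{\dist(x_i,x):x\in B_i,\ |u_i(x)-u_i(x_i)|\le\tfrac12\dist(x_i,x)\big\}=o(R_i).
\]
Consider the dyadic cube of side $t\in[1,R_i]$ that contains $u_i(x_i)$. Its preimage in $B_i$ has volume at least $\theta't^q$ and lies within distance $\max\{\rho_i,2\sqrt q\,t\}$ of $x_i$.

Suppose that $\rho_i\to\infty$ along a subsequence. Taking $t$ comparable to $\rho_i$, we see that the limit at scale $\rho_i$ and base point $x_i$ has nonzero measure. It is thus a blow-down, and it splits as $\R^q\times X'$ by (b). By the definition of $\rho_i$, the space $X'$ is not a point. The essential dimension then exceeds $q$, which is impossible.

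So $\rho_i$ is bounded. Taking $t=1$, we see that the unscaled sequence $(M,g,x_i)$ is noncollapsed. It subconverges to some $\R^q\times X$, in which the preimage of a closed unit cube has measure at least $\theta'$. Proposition~\ref{pro:section} gives $\theta'\le\HH^m(X)\le\omega_m$.
\end{proof}

It remains to pass from densities to balls. On a blow-down, define
\[
 S_t(x)=-\int p_t(x,y)\log p_t(x,y)\,d\nu(y),
 \qquad U_t=S_t-\frac q2\log(4\pi\mathrm e t).
\]
The Gaussian bounds give
\begin{equation}\label{eq:entvol}
 |S_t(x)-\log\nu(B_{\sqrt t}(x))|\le C(n).
\end{equation}
The first assertion below uses the relation between entropy and the Fisher metric exploited in \cite{Ge,Ko}. The second is a weak form of the identity $\Delta=\tr\Hess+\nabla\log\theta\cdot\nabla$. A related formula is proved in \cite{BGHZ} under a lower bound on Hausdorff measure, which we do not have.

\begin{lemma}\label{lem:entropy}
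On every blow-down, for all $t,\tau>0$,
\begin{equation}\label{eq:U}
 U_{t+\tau}\le P_tU_\tau\le\log\omega_m.
\end{equation}
Moreover, if $u=\int_{t_1}^{t_2}p_t(o,\cdot)\,dt$ with $0<t_1<t_2$, then
\begin{equation}\label{eq:trace}
 \lim_{\tau\to0}\int U_\tau\,\Delta u\,d\nu=\int\tr\Hess u\,d\nu.
\end{equation}
\end{lemma}

\begin{proof}
Apply the reverse Poincar\'e inequality to a countable dense set of functions. By duality, every unit vector field $V$ satisfies
\[
 \int\frac{\langle\nabla_zp_s(z,y),V(z)\rangle^2}{p_s(z,y)}\,d\nu(y)\le\frac1{2s}
\]
for almost every $z$. Sum over an orthonormal frame, which has $q$ elements. The usual semigroup interpolation of $p\log p$ then gives
\[
 S_{t+\tau}-P_tS_\tau
 =\int_\tau^{t+\tau}P_{t+\tau-s}\Big(\int\frac{|\nabla p_s(\cdot,y)|^2}{p_s(\cdot,y)}\,d\nu(y)\Big)ds
 \le\frac q2\log\frac{t+\tau}\tau .
\]
This is the first inequality in \eqref{eq:U}. By \eqref{eq:entvol}, $U_\tau$ is uniformly bounded above. By (a), (c) and the Gaussian bounds, $U_\tau\to\log\theta$ almost everywhere as $\tau\to0$. Fatou's lemma and Proposition~\ref{pro:density} give $U_t\le P_t\log\theta\le\log\omega_m$ for all $t$. This proves \eqref{eq:U}.

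For \eqref{eq:trace} we use the commutator method of \cite{AT14}. The functions $u$ and $\Delta u$ have Gaussian decay together with their gradients. The local Bochner estimate then gives $\Hess u\in L^1\cap L^2$. Let
\[
 K_\tau(x,y)=\langle\nabla_xp_\tau,\nabla u(x)\rangle+\operatorname{div}_y\big(p_\tau\nabla u(y)\big)
\]
be the kernel of the commutator of $\nabla u\cdot\nabla$ with $P_\tau$. Put
\[
 \ell_\tau(x,y)=\log\big(p_\tau(x,y)\,\nu(B_{\sqrt\tau}(x))\big),
 \qquad |\ell_\tau|\le C\big(1+\dist(x,y)^2/\tau\big).
\]
Since $\int K_\tau\,d\nu(y)=0$ and $\int\Delta u\,d\nu=0$, integration by parts gives
\[
 \iint\ell_\tau K_\tau=\iint K_\tau\log p_\tau
 =\int\big(P_\tau\Delta u-\langle\nabla S_\tau,\nabla u\rangle\big)\,d\nu
 =\int U_\tau\Delta u\,d\nu.
\]
Write $a=p_s(x,\cdot)$ and $b=p_{\tau-s}(y,\cdot)$. Differentiating $\int a\langle\nabla u,\nabla b\rangle\,d\nu$ in $s$ and integrating by parts, we obtain
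\[
 K_\tau(x,y)=\int_0^\tau\!\int\big(2\Hess u(\nabla a,\nabla b)+a\langle\nabla\Delta u,\nabla b\rangle\big)\,d\nu\,ds.
\]
This holds first against test functions in $x$ and $y$, and then almost everywhere, since both sides are integrable.

By the Gaussian bounds, the last term contributes $O(\sqrt\tau)$ to $\iint\ell_\tau K_\tau$. The first term contributes $\int\langle\Hess u,T_\tau\rangle\,d\nu$, where
\[
 T_\tau=2\int_0^\tau\!\iint\ell_\tau(x,y)\,\nabla p_s(x,\cdot)\otimes\nabla p_{\tau-s}(y,\cdot)\,d\nu(x)\,d\nu(y)\,ds.
\]
The same bounds give $|T_\tau|\le C\int_0^\tau(s(\tau-s))^{-1/2}ds=C\pi$. It remains to show that $T_\tau\to g$ weakly.

The definition of $T_\tau$ is scale invariant. On $\R^q$ we have $\ell_\tau=c-|x-y|^2/4\tau$, so $T_\tau=g$ there. Let $\xi,\xi'$ be Lipschitz functions, and blow up at scale $\sqrt\tau$ at a point $z$ as in (a). For fixed rescaled $s,x,y$, the heat kernels and the rescaled functions $\xi,\xi'$ converge strongly in $H^{1,2}_{\mathrm{loc}}$. The Gaussian bounds allow us to integrate this convergence in $s,x,y$. Hence
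\[
 \fint_{B_{\sqrt\tau}(z)}T_\tau(\nabla\xi,\nabla\xi')\,d\nu\longrightarrow\langle\nabla\xi,\nabla\xi'\rangle(z)
\]
for almost every $z$. Multiply by $\eta(z)$, where $\eta\in C_c(Y)$, and integrate. By Fubini's theorem, the left side becomes $\int\eta_\tau T_\tau(\nabla\xi,\nabla\xi')\,d\nu$, where
\[
 \eta_\tau(y)=\int_{B_{\sqrt\tau}(y)}\frac{\eta(z)}{\nu(B_{\sqrt\tau}(z))}\,d\nu(z).
\]
These functions are uniformly bounded by doubling, and they converge to $\eta$ almost everywhere by (a). The tensors $\eta\,\nabla\xi\otimes\nabla\xi'$ span a dense subspace of $L^1$. Thus $T_\tau\to g$ weakly, and \eqref{eq:trace} follows.
\end{proof}

Given $\eps>0$, call a radius $r$ \emph{heavy} if $\nu(B_r(o))\ge(1+\eps)\omega_mb_qr^q$. The next proof adapts the entropy formula of Perelman and Ni \cite{Ni04} to the dimension $q$.

\begin{lemma}\label{lem:heavy}
For every $\eps>0$ there is $N$ such that no blow-down has heavy radii $r_1,\dots,r_N$ with $r_{j+1}\ge2r_j$ for all $j$.
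\end{lemma}

\begin{proof}
Write $p=p_t(o,\cdot)=\mathrm e^{-f}$ and $U=U_t(o)$, and let $I=\int|\nabla f|^2p\,d\nu$. Then $U'=I-q/2t$ and $0\le tI\le C(n)$. Define
\[
 \mathcal D(t)=t^2\int\Big(\Big|\Hess f-\frac g{2t}\Big|^2+\frac{(\Delta f-\tr\Hess f)^2}m\Big)p\,d\nu.
\]
Apply Bochner's inequality in (d) to $\log(p+c)$, and let $c\downarrow0$ using Fatou's lemma. In the sense of distributions, we get
\[
 I'\le-2\int\Big(|\Hess f|^2+\frac{(\Delta f-\tr\Hess f)^2}m\Big)p\,d\nu.
\]
Also $|g|^2=q$ and $\int p\tr\Hess f\,d\nu=I-\int\tr\Hess p\,d\nu$. Expanding the square, we find
\[
 \frac{2\mathcal D}t\le-(tI)'-U'+2\int\tr\Hess p\,d\nu.
\]
By Lemma~\ref{lem:entropy},
\[
 \int_{t_1}^{t_2}\!\int\tr\Hess p\,d\nu\,dt
 =\lim_{\tau\to0}\big(P_{t_2}U_\tau-P_{t_1}U_\tau\big)(o)
 \le\log\omega_m-U_{t_1}(o).
\]
Consequently,
\begin{equation}\label{eq:budget}
 2\int_{t_1}^{t_2}\mathcal D(t)\,\frac{dt}t\le C(n)-U_{t_1}(o)-U_{t_2}(o).
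\end{equation}

We claim that there is $\delta\in(0,1)$, independent of the blow-down, such that
\begin{equation}\label{eq:cost}
 \int_{\delta r^2}^{r^2}\mathcal D(t)\,\frac{dt}t\ge\delta
 \qquad\text{for every heavy }r.
\end{equation}
If not, after rescaling there are blow-downs $Y_j$ on which $r=1$ is heavy and $\int_{1/j}^1\mathcal D_j\,dt/t\to0$. Along a subsequence, they converge to a blow-down $Y$ on which $r=1$ is heavy, and $\mathcal D_j(t)\to0$ for almost every $t\in(0,1)$. Fix such a $t$. Then $\Delta f_j-q/2t\to0$ and
\[
 \nabla\big(f_j-t|\nabla f_j|^2\big)=-2t\Big(\Hess f_j-\frac g{2t}\Big)\nabla f_j\longrightarrow0
\]
in $L^2_{\mathrm{loc}}$. By the Poincar\'e inequality and (c), there is a constant $c$ such that $F=f-c$ satisfies
\[
 \Delta F=\frac q{2t},\qquad t|\nabla F|^2=F\qquad\text{on }Y.
\]

Put $\mathcal L(\alpha)=\int\mathrm e^{-\alpha F}d\nu$ for $\alpha>0$. The identity $\int\operatorname{div}(\mathrm e^{-\alpha F}\nabla F)\,d\nu=0$ reads $\frac q2\mathcal L+\alpha\mathcal L'=0$. Since $\mathcal L(1)=\mathrm e^c$, we get $\mathcal L(\alpha)=\mathrm e^c\alpha^{-q/2}$ and $S_t(o)=c+q/2$. By \eqref{eq:U}, $\mathrm e^c\le\omega_m(4\pi t)^{q/2}$. Uniqueness of the Laplace transform now gives
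\[
 \nu\{4tF\le s^2\}=\mathrm e^c(4\pi t)^{-q/2}b_qs^q\le\omega_mb_qs^q .
\]
The function $\sqrt{4tF}$ is $1$-Lipschitz, and $F(o)\le C(n)$ by the Gaussian bounds and \eqref{eq:entvol}. Thus
\[
 \nu(B_1(o))\le\omega_mb_q\big(1+C(n)\sqrt t\big)^q.
\]
For small $t$ this contradicts heaviness. This proves \eqref{eq:cost}.

If $r$ is heavy, then doubling and \eqref{eq:entvol} give $U_t(o)\ge-C(n,\delta)$ for $t\in[\delta r^2,r^2]$. Apply \eqref{eq:budget} with $t_1=\delta r_1^2$ and $t_2=r_N^2$. The intervals $[\delta r_j^2,r_j^2]$ have overlap bounded in terms of $\delta$, so \eqref{eq:cost} bounds $N$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:ricci}]
In both theorems \eqref{eq:H} holds and $\mu_1\cdots\mu_m\ge c(n)>0$. Thus \eqref{eq:order} follows from \eqref{eq:order2}. For the other assertions we may assume that $M$ is noncompact.

Fix $x$ and $\eps$. Let $\mathcal E$ be the set of radii $r\ge1$ at which \eqref{eq:sharp} fails, and let $N$ be as in Lemma~\ref{lem:heavy}. Fix $L>1$. For all large $r$, the set $\mathcal E\cap[r,Lr]$ does not contain $N$ radii with consecutive ratios at least two. Otherwise a subsequence of these scales would produce a blow-down that contradicts the lemma. Hence $\mathcal E\cap[r,Lr]$ is covered by $N$ intervals of the form $[s/2,2s]$. It follows that
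\[
 \limsup_{R\to\infty}\frac1{\log R}\int_{\mathcal E\cap[1,R]}\frac{dr}r\le\frac{N\log4}{\log L}.
\]
Letting $L\to\infty$ proves \eqref{eq:sharp}, and hence \eqref{eq:avr}.

Finally, let $q=1$. An unbounded $\RCD(0,n)$ space of essential dimension one is isometric to a line or a half-line \cite{KL16}. By Proposition~\ref{pro:density}, every blow-down then satisfies
\[
 \nu(B_1(o))\le\omega_m\HH^1(B_1(o))\le\omega_mb_1.
\]
So $\mathcal E$ is bounded.
\end{proof}

\end{document}
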